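# Unique Assembly and Unique Shape Verification in Staged Self-Assembly

Claude

*Autonomous unpublished manuscript*

## Abstract

In staged tile self-assembly, structures are built in separate bins and the finished products are mixed over $k$ stages. Unique Assembly Verification (UAV) asks whether such a system builds only a given assembly, and Unique Shape Verification (USV) asks whether it builds only a given shape. Their exact complexity for fixed $k$ has been open since 2017. The best bounds for UAV were $\Pi^p_{k-1}$-hardness and membership in $\Pi^p_{k+1}$.

We prove that at every temperature $\tau\ge2$, UAV is $\Pi^p_k$-complete for $k\ge3$ and USV is $\Pi^p_{k+1}$-complete for all $k$. At temperature 1 both problems drop by exactly one level: UAV is $\Pi^p_{k-1}$-complete for $k\ge 2$ and USV is $\Pi^p_k$-complete for all $k$. With unboundedly many stages, both are PSPACE-complete even at temperature 1. The reductions record truth assignments as bumps on subassemblies of one target and compare them by geometric blocking. One case remains unsettled: two-stage UAV at $\tau\ge2$, which is coNP-hard and which we place in $\Pi^p_2$.

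## 1 Introduction

A tile system is useful only if it builds what its designer intended, so every model of self-assembly comes with verification problems. Their complexity is also a common way to compare models. In the seeded abstract Tile Assembly Model, UAV is in P [1] and USV is coNP-complete [2]. In the Two-Handed Assembly Model (2HAM), where any two assemblies may combine, each problem lies one level higher in the polynomial hierarchy [4, 11].

The staged model of Demaine et al. [8] adds a laboratory protocol to the 2HAM. Bins assemble independently, and their terminal assemblies are poured into the bins of the next stage. Since only terminal assemblies move on, a stage can detect that an assembly has *no* partner. This suggests that each stage is worth one quantifier, and it raises the question of exactly how many quantifiers $k$ stages are worth.

**Previous work on staged verification.** Schweller, Winslow, and Wylie [11] showed that staged UAV and USV are $\Pi^p_2$-hard, lie in PSPACE, and lie in $\Pi^p_{2k}$ for $k$ stages. They also proved that USV in the 2HAM, the one-stage case, is $\Pi^p_2$-complete at $\tau=2$. Caballero, Gomez, Schweller, and Wylie [3] proved that staged UAV is PSPACE-complete. For $k$ stages they obtained $\Pi^p_{k-1}$-hardness and membership in $\Pi^p_{k+1}$, leaving a gap of two levels. The same authors then proved that UAV in the 2HAM is coNP-complete at $\tau=2$ [4]. Related results cover systems that start from prebuilt assemblies [5, 10].

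At temperature 1, one-stage UAV is in P [6, 9]. To our knowledge, no hardness result was known for staged verification at this temperature, although basic constructions of [8] use it.

| Problem | $\tau$ | Stages | Earlier bounds | This paper |
|---|---|---|---|---|
| UAV | $1$ | $1$ | in P [6, 9] | |
| UAV | $1$ | $k\ge2$ | in $\Pi^p_{k+1}$ [3] | **$\Pi^p_{k-1}$-complete** |
| UAV | $\ge2$ | $1$ | coNP-complete [4] | |
| UAV | $\ge2$ | $2$ | coNP-hard [4], in $\Pi^p_3$ [3] | **in $\Pi^p_2$** |
| UAV | $\ge2$ | $k\ge3$ | $\Pi^p_{k-1}$-hard, in $\Pi^p_{k+1}$ [3] | **$\Pi^p_k$-complete** |
| USV | $1$ | $k\ge1$ | in $\Pi^p_{2k}$ [11] | **$\Pi^p_k$-complete** |
| USV | $\ge2$ | $1$ | $\Pi^p_2$-complete [11] | |
| USV | $\ge2$ | $k\ge2$ | $\Pi^p_2$-hard, in $\Pi^p_{2k}$ [11] | **$\Pi^p_{k+1}$-complete** |

*Table 1: Verification in two dimensions with a fixed number of stages. The new results are collected in Theorem 4.4. Carrying the bounds of [3] over to shapes would still leave a gap of two levels.*

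**Our Contributions.** We close the gap in every case except two-stage UAV at $\tau\ge2$. The answer follows a simple rule. Starting from one-stage UAV at temperature 1, each further stage adds one level, cooperative binding adds one level, and asking about a shape instead of an assembly adds one level. For UAV this requires improving both the lower and the upper bound of [3].

Our starting point is the key idea of [4]. There, an assignment is recorded only by which bumps are present on a subassembly of a fixed target. Two halves can join only if their bumps do not collide, and partial work is backfilled into the target. We place colliding bumps on the same cells, with the same tile types, so that one stage can both compare two assignments and erase them.

We use several other known ideas. Test assemblies that survive when they have no partner are from [11], and their use in successive stages is from [3]. Both papers also absorb waste products into the target. Reading a bit by blocking a path is from Cook, Fu, and Schweller [7]. Our upper bounds combine the level-per-stage count of [3] with Doty's greedy merging argument [9].

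**Overview.** Section 2 defines the model and the problems. Section 3 contains the reductions, presented gadget by gadget. Section 4 proves the matching upper bounds, and Section 5 lists what remains open.

## 2 Definitions

**Tiles and assemblies.** A *tile* is a non-rotating unit square with a glue on each side. Each glue has a nonnegative integer strength. Adjacent tiles whose facing glues are equal form a *bond* of that strength. A *configuration* places tiles on finitely many cells of $\mathbb Z^2$. It is *$\tau$-stable* if every cut of its bond graph has weight at least $\tau$.

An *assembly* is a $\tau$-stable configuration up to translation, and its *shape* is its set of cells up to translation. We write $B\sqsubseteq A$ if a translate of $B$ is contained in $A$. Two assemblies *combine*, or *attach*, if they have disjoint translates joined by bonds of total strength at least $\tau$. A bond of strength $\tau$ is *strong*.

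**Bins.** A *bin* has a set of *input* assemblies. An assembly is *producible* if it is an input or results from combining two producible assemblies. The binary tree recording these combinations is an *assembly tree*. A producible assembly is *terminal* if it combines with no producible assembly.

**Staged systems.** We follow [11]. A *$k$-stage system* $\Gamma$ has a temperature $\tau$ and $k$ layers of bins. The inputs of a first-stage bin are single tiles. The inputs of a later bin are the terminal assemblies of specified bins in the preceding stage. The *output* is the set of terminal assemblies of the bins in stage $k$. We assume that there is at least one tile type and that every bin before stage $k$ feeds some bin.

**Unique assembly.** The output is *uniquely produced* if, in every bin, each producible assembly is a subassembly of a terminal one. This holds automatically when the producible assemblies have bounded size, as they do in all our constructions.

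**Problem 2.1 (Unique Assembly Verification).** **Input:** A staged system $\Gamma$ and an assembly $A$. **Output:** Is the output of $\Gamma$ uniquely produced and equal to $\{A\}$?

**Problem 2.2 (Unique Shape Verification).** **Input:** A staged system $\Gamma$ and a shape $S$. **Output:** Is the output of $\Gamma$ uniquely produced, with every member having shape $S$?

**Anchored tile sets.** A tile set is *anchored* if each type has a *home* cell and two types can bond only across the edge between their homes. The following facts will be used without comment.

**Lemma 2.3.**

1. Every assembly over an anchored tile set has a translate with all tiles at home.
2. If a configuration of distinct anchored types is connected by strong bonds, it is the only terminal assembly of the bin containing those types.
3. A bin fed by exactly one bin has the same terminal assemblies as that bin.

*Proof.* For (1), place one tile at home and follow the bonds. For (2), every producible assembly is part of the configuration by (1), and a proper part has a strong bond to a missing tile. For (3), no two inputs combine. ∎

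Thus any strongly connected anchored configuration can be built in stage 1, in its own bin, and stored until it is needed.

## 3 Staged Verification Hardness

We reduce from the following form of quantified satisfiability.

**Problem 3.1 (Alternating 3-SAT).** **Input:** A 3-CNF formula $\phi$ on $n$ variables, and integers $2\le n_1<\dots<n_m=n$. Let $L_m$ be the set of satisfying assignments. For $j<m$, let
$$L_j=\{\beta\in\{0,1\}^{n_j} : \text{no extension of }\beta\text{ lies in }L_{j+1}\}.$$
**Output:** Is $L_1$ empty?

The set $L_1$ is nonempty exactly when $\exists X_1\neg\exists X_2\cdots\neg\exists X_m\,\phi$ holds, where $X_j$ is the $j$-th block of variables. So the problem is $\Pi^p_m$-complete for fixed $m$, and PSPACE-complete when $m$ is unbounded [12, 13].

### 3.1 Overview

The construction is a stack of thin rows. Each row displays an assignment through the positions of its bumps, and consecutive rows fit together only if they agree. The bottom rows evaluate $\phi$.

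Each later stage supplies every possible version of the next row. A new row that finds a partner is blocked from further use. The rows that find no partner represent the next set $L_j$. In the last stage, everything grows into the target except for survivors that represent members of $L_1$.

- Section 3.2 describes the geometry.
- Section 3.3 gives one tile set for shapes and one for assemblies.
- Section 3.4 evaluates the formula.
- Section 3.5 evaluates one quantifier per stage.
- Sections 3.6 and 3.7 give the last stage for USV and for UAV.
- Section 3.8 treats two small cases at temperature 1.

### 3.2 Rows and Routes

**Rows.** Let $W=16n+32$. There are $R$ *formula rows*, with $R$ odd, followed by $m-1$ *test rows*. Row $t$ has its *axis* at height $4t$. An odd row runs east from $(1,4t)$ to its *corner* $(W,4t)$. An even row runs west from $(W-1,4t)$ to its corner $(0,4t)$. Let $f=(1,4)$ be the first cell of row 1.

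At its corner, each row turns north into a *hook*. The hook cell at height $4t+4$ is the *latch* of row $t$. It is adjacent to the first cell of row $t+1$. For $t<R$ the hook ends at the latch. For $t\ge R$ it continues to height $4t+8$, so its tip occupies the corner of row $t+2$.

```
row t+2    --------------------->*   tip of hook t = corner of row t+2
          |                      |
row t+1   +<--------------------=L   latch of row t
                                 |
row t      --------------------->+
```
*Figure 1: Three rows, for odd $t\ge R$. The hook of row $t$ excludes row $t+2$.*

**Wires and slots.** *Wire* $i$, for $1\le i\le n$, consists of columns $16i,\dots,16i+15$. For $b\in\{0,1\}$, *slot* $(t,i,b)$ consists of the three cells at height $4t+2$ in columns $x,x+1,x+2$, where
$$x=16i+8(t\bmod 2)+4b.$$
A row *detours* through a slot just above or below it by leaving its axis vertically at one end of the slot and returning at the other. A detour adds five cells and skips one axis cell.

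Row $t$ *writes* $b$ on wire $i$ by detouring through slot $(t,i,b)$. It *reads* $b$ by detouring through slot $(t-1,i,1-b)$. Hence consecutive rows collide on a wire exactly when the bit read differs from the bit written.

```
4t+4   b b b b b b . b b        b b . b b b b b b
4t+3   . . . . . b . b .        . b . b . . . . .
4t+2   . a a a . b b b .        . X X X . . . . .
4t+1   . a . a . . . . .        . a . a . . . . .
4t     a a . a a a a a a        a a . a a a a a a
```
*Figure 2: Row $t$, drawn with a, writes 0. On the left, row $t+1$ reads 0. On the right, it reads 1 and collides.*

**Stations.** Each row is cut into consecutive *stations*:

- The *lead* consists of the axis cells before the wires.
- Each *gate* spans one to three wires.
- The *hook station* consists of the remaining axis cells and the hook.

Each station has a set of paths, called *routes*, with common first and last cells. Leads and hook stations have one route. A gate has one route for each permitted combination of bits read and written.

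A *copy* gate writes the bit it reads. A *swap* gate exchanges two bits. A *clause* gate copies its bits, but has routes only for the combinations satisfying a given clause. An *idle* gate has one straight route.

A *link* is the grid edge joining two consecutive stations of a row, or the edge from the latch of row $t$ to the first cell of row $t+1$. We call the latter *link $t$*.

**Formula rows.** For each clause, use rows of swap and copy gates to bring its variables onto consecutive wires. Then use a row with the clause gate, and undo the swaps. Finish with one or two rows of copy gates so that $R$ is odd.

A *run* is a choice of pairwise disjoint routes, one from each gate of the formula rows. In a run, every row after the first reads what the preceding row wrote. So a run in which row $R$ writes $\alpha$ exists if and only if $\alpha\in L_m$.

**Test rows.** Put $r(j)=R+m-j$, so $r(m)=R$. For $j<m$, row $r(j)$ has copy gates on wires $1,\dots,n_j$ and idle gates elsewhere. Choosing one route in each of its stations gives a *bar* $B_j(\beta)$, which reads and writes some $\beta\in\{0,1\}^{n_j}$.

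**The extra station.** There is one more single-route station, which depends on the temperature.

- If $\tau=1$, it is the *blocker*. It starts at $(W+1,4R+4)$, where it is linked to the latch of row $R$. It goes straight, in turn, to $(W+1,0)$, $(1,0)$, $f$, $(-1,4)$, and $(-1,4R+4)$. It ends at $(0,4R+4)$, the corner of row $R+1$.
- If $\tau\ge2$, it is the *tail*. It starts at $(-1,4R+4)$, where it is linked to the corner of row $R+1$. It goes down to $(-1,4)$ and ends at $(0,4)$, where it is linked to $f$.

For $\tau\ge2$, link $R$ and the link from the tail to row $R+1$ are *weak*: they have strength $\lceil\tau/2\rceil$. Neither suffices alone, but the two together do. Every other glue in this section has strength $\tau$.

Routes of different stations share cells only in slots, at the tips of long hooks, and at the two cells where the blocker meets rows $1$ and $R+1$. In particular, each endpoint of a link belongs to only one station.

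### 3.3 Two Tile Sets

Both tile sets are anchored and give each link its own glue.

**Private tiles.** For USV, each route has its own tile type for each of its cells, and its own glue for each of its edges. The tile types at the endpoints of a link carry that link's glue. These tiles are used singly, starting in stage 1.

**Shared tiles.** For UAV, each cell has only one tile type. Every edge along a route or an axis has one glue. A *piece* is a route together with the axis cells it skips. Pieces are built in stage 1 and used from stage 2 on.

**Lemma 3.2.** The following hold for assemblies made from private tiles and for assemblies made from pieces.

1. Every bond between different stations is a link.
2. If a path of bonds crosses a gate from one link to the other, the assembly contains a whole route of that gate and no part of any other choice for that gate.
3. A bin given the tiles or pieces of one test row has exactly the bars of that row as its terminal assemblies.

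*Proof.* For private tiles, (1) holds by definition. For pieces, we claim that every glued edge other than a link has an endpoint $v$ such that each piece containing $v$ contains the other endpoint.

For a vertical edge of a detour, take the cell between the axis and the slot. For an edge inside a slot, take either endpoint. For any other edge, take an endpoint belonging to only one station. This proves the claim, so disjoint pieces can be joined only by a link.

For (2), pieces are indivisible, and two pieces of one station overlap. With private tiles, the path cannot change routes inside the gate. The route it follows occupies both end cells of the gate, so no tile of another route can be connected to the assembly.

For (3), the stations of one row are disjoint and linked in a path by strong bonds. Any assembly is therefore a consecutive part of some bar, and can be extended unless it is the whole bar. ∎

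### 3.4 Evaluating the Formula

We first state the property that each stage will maintain.

**Definition 3.3 (Level-$j$ bin).** Let $j\ge2$ and $t=r(j)$. An assembly is *open with value $\alpha$* if it contains a whole route in every station of row $t$, these routes write $\alpha$, and the corner cell of row $t+1$ is empty.

A bin built from rows $1,\dots,t$ and the extra station is a *level-$j$ bin* if its terminal assemblies satisfy the following.

- **(P1)** Each one containing the latch of row $t$ contains the whole hook of row $t$. It is either open or occupies the corner of row $t+1$.
- **(P2)** The values of the open ones form exactly the set $L_j$.
- **(P3)** With shared tiles, each one containing a piece of row $t$ contains a piece of every station of row $t$.

By the geometry, a bar $B_{j-1}(\beta)$ is disjoint from an open assembly with value $\alpha$ if and only if $\alpha$ extends $\beta$.

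**Lemma 3.4.** If $\tau=1$, the bin given the formula rows and the blocker is a level-$m$ bin.

*Proof.* Let $D$ be terminal and contain the latch of row $R$. No other station in this bin uses a cell of that hook, so $D$ contains the whole hook.

Suppose the corner of row $R+1$ is empty. With shared tiles, the blocker is then absent and unable to attach, so it overlaps $D$. With private tiles, $D$ contains a proper initial segment of the blocker, and the next cell must be occupied by another station. In both cases the obstruction can only be at $f$, so $f$ belongs to the lead of row 1.

The stations are linked in a single path. Hence a path of bonds from $f$ to the latch crosses every gate. By Lemma 3.2, $D$ contains a run, so it is open with a value in $L_m$.

Conversely, for $\alpha\in L_m$, its run together with all leads and hook stations is producible. As this assembly grows to a terminal one, the blocker cannot pass $f$. The result is open with value $\alpha$. This proves (P1) and (P2).

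For (P3), suppose a station of row $R$ is missing next to one that is present. A lead or hook station can always attach. For a copy gate, the row below occupies at most one of the two slots on its wire, so one of its pieces can attach. Thus the assembly is not terminal. ∎

Cooperative binding lets the same bin evaluate a quantifier as well.

**Lemma 3.5.** If $\tau\ge2$, the bin given the tail, the formula rows, and row $R+1$ is a level-$(m-1)$ bin.

*Proof.* Call the tail and formula rows the *lower part*, and row $R+1$ the *upper part*. The parts can bond only through the two weak links, which lie at opposite ends of the lower part.

Suppose an assembly contains tiles of both parts. Some step in its assembly tree joins a purely lower assembly to a purely upper one, and this step needs both weak links. The lower assembly therefore contains a run and the latch of row $R$. If the whole assembly is terminal, it contains the complete hook of row $R$, and so occupies the corner of row $R+2$.

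A terminal assembly with only upper tiles is a bar $B_{m-1}(\beta)$, which is open. Anything attaching to this bar uses both weak links, so it contains a run disjoint from the bar. Conversely, a run disjoint from the bar attaches once the single-route lower stations are added. Thus the bar is terminal exactly when no extension of $\beta$ lies in $L_m$, that is, when $\beta\in L_{m-1}$.

Nothing in this bin obstructs the hook of row $R+1$, so (P1) and (P2) follow. Property (P3) follows as in Lemma 3.4, since idle gates are never obstructed either. ∎

### 3.5 One Quantifier per Stage

**Lemma 3.6.** Let $j\ge3$, with $j\le m-1$ if $\tau\ge2$. Mixing the terminal assemblies of a level-$j$ bin with all bars $B_{j-1}(\beta)$ gives a level-$(j-1)$ bin.

*Proof.* Put $t=r(j)$, and call the terminal assemblies of the level-$j$ bin *old*. Any two bars overlap, and no two old assemblies combine. So each producible assembly is a single old assembly or contains exactly one bar. A bar can bond to an old assembly only through link $t$, which is strong.

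If an assembly properly contains a bar, it contains the latch of row $t$. By (P1) it contains the hook of row $t$, and so occupies the corner of row $t+2$.

A lone bar is open. An old assembly attaches to $B_{j-1}(\beta)$ exactly when it contains the latch and is disjoint from the bar. By (P1), this means that it is open with a value extending $\beta$. By (P2), the bar is therefore terminal exactly when $\beta\in L_{j-1}$.

Since bars enter the bin whole, (P1)–(P3) hold for row $t+1$. ∎

The bin of Lemma 3.4 or 3.5 is in stage 1 with private tiles and in stage 2 with shared tiles. All the remaining bars can be built in that same stage by Lemma 3.2. Repeating Lemma 3.6 then gives a **level-2 bin in stage $k-1$** for the following values of $m$.

| | $\tau=1$ | $\tau\ge2$ |
|---|---|---|
| Private tiles, $k\ge2$ | $m=k$ | $m=k+1$ |
| Shared tiles, $k\ge3$ | $m=k-1$ | $m=k$ |

The numbers of tile types and bins are polynomial in $|\phi|$ and $m$. It remains to evaluate $L_1$ and dispose of all waste in one final stage.

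### 3.6 Filling a Shape

**Theorem 3.7.** For $k\ge2$, $k$-stage USV is $\Pi^p_k$-hard at $\tau=1$ and $\Pi^p_{k+1}$-hard at every $\tau\ge2$.

*Proof.* Use private tiles. Let $S$ be a rectangle containing all routes in its interior. Call link $r(2)$ and any weak links *exceptional*.

On each tile type outside the last row $r(1)$, replace each null glue by a fresh strong glue. This creates no bonds in earlier stages. Give each grid edge $e$ of $S$ a further strong glue $g_e$, and add two kinds of anchored *fillers*.

- For each cell of $S$, add a tile carrying $g_e$ on each incident edge $e$ of $S$.
- For each non-exceptional side of each tile type outside the last row, add a tile for the cell across that side. It matches that side's glue, and carries $g_e$ on its other edges in $S$.

The final bin receives the terminal assemblies of the level-2 bin, all bars $B_1(\beta)$, and the fillers. Every producible assembly lies within $S$.

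No filler bonds to a bar. So anything attaching to a lone bar $B_1(\beta)$ contains the latch of row $r(2)$. That latch belongs to an input from the level-2 bin, and this input is disjoint from the bar. As in Lemma 3.6, the bar is terminal exactly when $\beta\in L_1$. A lone bar does not have shape $S$.

Now let $D$ be any other terminal assembly. It contains at most one bar of the last row. Let $Y$ be that bar's cells, or $Y=\varnothing$ if there is none. Then $D$ occupies some cell of $S\setminus Y$.

A bar encloses no cell, so $S\setminus Y$ is connected. It stays connected after deleting the at most three exceptional edges, since each of them within $S\setminus Y$ can be bypassed around a unit square. If $D$ left a cell empty, a remaining edge would therefore lead from one of its tiles outside $Y$ to an empty cell. A filler would attach across that edge. Hence $D$ has shape $S$.

The system thus uniquely assembles shape $S$ if and only if $L_1=\varnothing$. The values of $m$ above give the theorem. ∎

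### 3.7 Backfilling to a Single Assembly

For UAV, the final assembly must retain no trace of any assignment. Backfilling with all single tiles would spoil the last test, because they would attach to the test assemblies too. We instead put two copies of the construction in the target. One receives successful tests, and the other receives waste.

Use shared tiles, put $u=r(2)$, and discard row $r(1)$ and link $u$.

**The board.** A *port* is a slot $s=(u,i,b)$ with $i\le n_1$. There are at least four ports. The *bump* $P_s$ consists of the five cells that row $u$ adds when it detours through $s$. Above the middle cell of $s$, add a tile $\pi_s$, the *pin*, strongly bonded to that cell. Let the *spine* $Z$ be the axis of row $u$ on wires $1,\dots,n_1$.

The *board* $H$ is the union of all pieces and pins. Within $H$, a pin bonds only to its bump, and a bump bonds only to its pin and the spine. The strong bonds connect $H$. This remains true for $\tau\ge2$, because the detours of rows $R$ and $R+1$ meet in common slots.

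**Probes.** The *slab* consists of the cells at heights $4u+3$ and $4u+4$ in columns $0,\dots,W$, except those in the hook of row $u$. It covers the pins and the corner of row $u+1$.

Let $H^\circ$ be $H$ without the slab cells. Apart from pins, this removes only the last one or two cells of the station ending at the corner of row $u+1$. So $H^\circ$ is also connected by strong bonds.

Fix one pin $\pi^*$ on wire 1, at $(x^*,4u+3)$. The *body* is the slab together with a path from $(x^*,4u+4)$ north to height $4u+10$, east to column $x^*+2W$, and south to height $4u+4$. It uses new tile types, strongly bonded to one another. It has only two kinds of external glue:

- The body tile in the position of $\pi_s$ has the same south glue as $\pi_s$.
- The last tile of the path has a new strong south glue $\gamma$. We also put $\gamma$ on the north side of $\pi^*$.

For $\beta\in\{0,1\}^{n_1}$, the *probe* $T(\beta)$ is the body together with the bumps $P_{(u,i,1-\beta_i)}$ for $i\le n_1$.

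To build the probes, cut the slab by columns into $n_1$ parts, one over each relevant wire, and attach the path to the first part. In stage 1, build each part with each of its two possible bumps. Mixing these in stage 2 gives exactly the probes as terminal assemblies.

**Patches.** In stage 1, also build the following *patches*.

1. Each single tile of $H$ outside the spine and bumps.
2. The assembly $P_s\cup\{\pi_s\}$ for each port $s$.
3. The assembly $Z\cup P_s\cup\{\pi_s\}\cup P_{s'}$ for each pair of distinct ports $s,s'$.

Every patch containing a bump or the spine also contains a pin, and so overlaps the body.

**The target.** The final bin receives the terminal assemblies of the level-2 bin, the probes, and the patches. Its target is
$$A=\text{body}\ \cup\ H^\circ\ \cup\ \bigl(H+(2W,0)\bigr).$$
These three parts are disjoint. The body bonds to $H^\circ$ through the bumps and to the second board through $\gamma$.

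**Lemma 3.8.** Every producible assembly of the final bin is a subassembly of $A$. Deleting its $\gamma$-bonds leaves at most one *probe component*, consisting of a probe and tiles of $H^\circ$, and at most one *board component*, which is a subset of $H$.

*Proof.* Without $\gamma$ the tile set is anchored. No input contains a $\gamma$-bond, so each component is a union of inputs at their home positions. A component contains at most one probe. If it contains one, it contains no board tile in the slab, and in particular no pin.

Each component therefore has at most one side carrying $\gamma$. So there are at most two components. If there are two, they are one of each kind, in the relative position they have in $A$. ∎

**Lemma 3.9.** If the board component $D$ of a producible assembly is not all of $H$, some patch attaches to the assembly.

*Proof.* By (P3), each input contains all or none of the spine, and all or none of each bump. By Lemma 3.8, the other component cannot obstruct a patch placed within this copy of $H$.

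Suppose $D$ contains the spine. If a bump is missing, its pin is also missing because $D$ is connected, and a patch of kind 2 attaches. If no bump is missing, every missing cell has a patch of kind 1. One of these attaches, since strong bonds connect $H$.

Suppose $D$ avoids the spine but contains a bump or pin. Then $D$ is $\{\pi_s\}$ or $P_s\cup\{\pi_s\}$ for some $s$. In the first case, use a patch of kind 3 containing $P_s$ without its pin. In the second, use one that avoids port $s$.

Otherwise $D$ avoids the spine, bumps, and pins. Take a shortest path of strong bonds in $H$ from $D$ to the spine. Its first cell outside $D$ can be supplied by a patch of kind 1 or, if it is in the spine, by a patch of kind 3. ∎

**Theorem 3.10.** For $k\ge3$, $k$-stage UAV is $\Pi^p_{k-1}$-hard at $\tau=1$ and $\Pi^p_k$-hard at every $\tau\ge2$.

*Proof.* We first determine which inputs can bond to $T(\beta)$ other than through $\gamma$. Such an input contains a spine or bump cell and avoids the slab. It is therefore neither a patch nor a probe, and must come from the level-2 bin. By (P3) it contains the latch of row $u$. By (P1) it is open, since the slab covers the corner of row $u+1$. Its bumps avoid those of the probe, so its value extends $\beta$.

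Conversely, an open input with a value extending $\beta$ avoids the slab and the probe's bumps. Its spine bonds strongly to those bumps. Together, this input and the probe contain all the bumps.

Suppose $\beta\in L_1$. Then no such input exists, so the probe component of $T(\beta)$ never grows. The probe extends to a terminal assembly other than $A$.

Suppose instead that $L_1=\varnothing$, and let $D$ be terminal. If $D$ had no probe, Lemma 3.9 would give $D=H$, and a probe would attach through $\gamma$. So $D$ contains a probe $T(\beta)$. It also has a board component, since otherwise $\pi^*$ would attach. By Lemma 3.9 that component is all of $H$.

Since $\beta\notin L_1$, an open input with a value extending $\beta$ exists. The probe component is therefore larger than the probe alone. By the first two paragraphs, it contains the spine and all bumps. Every other cell of $H^\circ$ has a patch of kind 1, and strong bonds connect $H^\circ$. So none of these cells is missing, and $D=A$.

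Thus the system uniquely assembles $A$ if and only if $L_1=\varnothing$. The values of $m$ in Section 3.5 give the theorem. ∎

### 3.8 Few Stages at Temperature 1

Two cases at temperature 1 leave no room for a separate final stage. In both, we build a system that passes verification exactly when $\phi$ is unsatisfiable.

**Theorem 3.11.** One-stage USV is coNP-hard at $\tau=1$.

*Proof.* Take the private tiles of the formula rows and the blocker. Omit link $R$, and end the blocker at $g=(1,2)$. Call these *track tiles*. Let $p=(1,3)$. Let $S$ be a rectangle containing the routes in its interior, with $(0,3)$ and $(2,3)$ removed. The only neighbors of $p$ in $S$ are $f$ and $g$.

For each track type $a$ and each edge $e$ of $S$, create a glue $\langle a,e\rangle$. Put this glue on each null side $e$ of $a$ facing $S\setminus\{p\}$. For each $a$ and each cell of $S$, add a filler of *color* $a$, carrying $\langle a,e\rangle$ on every incident edge $e$ of $S$. Put all tiles in one bin.

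Every glue has a matching tile, so in a terminal assembly each glue faces an occupied cell. Since $S\setminus\{p\}$ is connected, it is completely filled. The cell $p$ is empty exactly when both $f$ and $g$ hold track tiles.

Fillers of color $a$ bond only to one another and to the at most one tile of type $a$. A simple path of bonds between track tiles therefore contains no filler. If $p$ is empty, the path from $f$ to $g$ crosses every gate, so $\phi$ is satisfiable.

Conversely, a run together with all single-route stations is producible and puts track tiles at $f$ and $g$. It grows to a terminal assembly with $p$ empty. ∎

**Theorem 3.12.** Two-stage UAV is coNP-hard at $\tau=1$.

*Proof.* Let $\phi$ have clauses $C_1,\dots,C_q$, with distinct variables in each clause, and put $w=(8n+1)n$. The target $A$ is the rectangle with columns $1,\dots,w+n$ and heights $-2n-1,\dots,2n(q+1)$. Every cell has its own anchored type, and all neighbors bond. So every connected set of cells can be built in stage 1.

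*Teeth.* Split the first $w$ columns into $n$ groups of $8n+1$. Let $c_i$ be the middle column of group $i$, and let the *core* $K_i$ be the group's bottom row. The *teeth* $\Theta_{i,0}$ and $\Theta_{i,1}$ are the two rectangles of width $4n$ on either side of $c_i$, at heights $-2n,\dots,-1$. Tooth $\Theta_{i,b}$ *satisfies* $C_j$ if setting variable $i$ to $b$ does. Let $\Omega$ be the connected set of cells outside the cores and teeth.

*Lanes.* For clause $C_j$, put $z=2nj$ and draw $n$ disjoint paths. Path $i$ goes from $(c_i,-1)$ north to height $z+n-i$, east to column $w+i$, north to height $z+n+i-1$, and west to column 1.

Next, bend these paths into each tooth satisfying $C_j$. Say that the tooth starts in column $a$. A segment passing over it at height $z+\ell$, where $0\le\ell<2n$, is rerouted through columns $a+\ell$ and $a+4n-1-\ell$ and height $-2n+\ell$. These bends are nested, so the paths remain disjoint.

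Finally, add adjacent cells to the paths, one at a time, until they partition the union of $\Omega$ and the teeth satisfying $C_j$. Call the resulting connected sets the *lanes* $\Lambda_{j,1},\dots,\Lambda_{j,n}$. They have two properties.

- Every lane of $C_j$ meets every tooth satisfying $C_j$, because its westward segment passes over all teeth.
- Lanes of different clauses always meet. If $j'<j$, the initial segment of a path for $C_j$ crosses the westward segment of every path for $C_{j'}$.

*The second stage.* Mix the following pieces in one bin:

- the variable pieces $K_i\cup\Theta_{i,b}$;
- the lanes $\Lambda_{j,i}$, when variable $i$ occurs in $C_j$;
- the sets $\Lambda_{j,i}\cup\Theta_{i,b}$ for both values of $b$, when it does not.

If $\phi$ is satisfiable, the variable pieces of a satisfying assignment form an assembly that overlaps every piece. It is terminal and differs from $A$.

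Suppose $\phi$ is unsatisfiable. We show that any disjoint family of pieces extends to a partition of $A$. If the family has no lane, complete its assignment arbitrarily. This assignment falsifies some clause $C_j$, and the lanes of $C_j$, with the unused teeth, cover the rest.

If the family has a lane of $C_j$, all its lanes belong to $C_j$, and none of its variable pieces satisfies $C_j$. Give each variable of $C_j$ its falsifying value and add its lane. For every other variable, add whichever of the variable piece and lane piece is missing, so that they use opposite teeth. This partitions $A$.

So for any producible assembly other than $A$, some piece of such a partition is adjacent to it and attaches. ∎

## 4 Membership in the Polynomial Hierarchy

Each stage costs at most one quantifier, as in [3]. Two observations save further levels. For UAV, the first stage can be computed explicitly. At temperature 1, terminality can be tested against the inputs alone.

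### 4.1 The First Stage

The following merging argument is due to Doty [9].

**Lemma 4.1.** Partition a configuration so that no two parts are joined by total strength at least $\tau$. Every subconfiguration producible from single tiles lies within one part.

*Proof.* Induct on its assembly tree. The two children each lie within one part. They are joined by strength at least $\tau$, so these parts coincide. ∎

**Lemma 4.2.** Suppose every producible assembly of a first-stage bin is a subassembly of $A$. Then the bin has at most $|A|$ terminal assemblies, and they can be listed in polynomial time.

*Proof.* Start with the tiles of $A$ whose types belong to the bin, each as a separate part. Repeatedly merge two parts joined by strength at least $\tau$. Every final part is producible. By Lemma 4.1, every producible assembly is a subassembly of a final part.

We claim that a producible assembly $B$ is nonterminal exactly when it is a proper subassembly of a final part. If $B$ is nonterminal, it lies in a larger producible assembly, and hence properly in a final part.

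Conversely, suppose $B$ lies properly in a final part $Q$. Partition $Q$ into $B$ and single tiles, and merge as before. Since $Q$ is producible from single tiles, Lemma 4.1 shows that the process ends with one part. At some step, therefore, $B$ combines with a producible assembly.

The terminal assemblies are thus the final parts that are not proper subassemblies of other final parts. This is checked by trying all translations. ∎

### 4.2 Later Stages

**Theorem 4.3.** For fixed $k\ge1$, $k$-stage USV is in $\Pi^p_{k+1}$, and in $\Pi^p_k$ if $\tau=1$. For fixed $k\ge2$, $k$-stage UAV is in $\Pi^p_k$, and in $\Pi^p_{k-1}$ if $\tau=1$.

*Proof.* Let $N$ be the size of the target. In a yes-instance, every producible assembly of every bin is a subassembly of an output assembly. In particular, it has at most $N$ tiles.

For UAV, first check that every first-stage producible assembly is a subassembly of $A$. A smallest counterexample has at most $2N$ tiles and is certified by its assembly tree, so this check is in coNP. We then replace stage 1 by the lists of Lemma 4.2, which are correct whenever the check passes. In both problems we now have a stage $s$ with explicitly listed inputs: $s=1$ for USV and $s=2$ for UAV.

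Define *capped* sets from stage $s$ onward. The capped producibles of a bin are the assemblies of size at most $N$ producible from its capped inputs. Its capped terminals are the capped producibles that combine with no capped producible. These become the capped inputs of its successors. A bin *overflows* if two capped producibles combine to give more than $N$ tiles.

If no bin overflows, the capped and true sets agree by induction, and the output is nonempty and uniquely produced. If some bin overflows, an earliest such bin truly produces an oversized assembly. So the answer is no exactly when some bin overflows or some capped terminal in stage $k$ fails to match the target.

In stage $s$, the capped producibles form an NP set, and the capped terminals form a $\Sigma^p_2$ set. If $\tau=1$, the capped terminals form an NP set. Indeed, whenever an assembly attaches, the listed input carrying one of the new bonds attaches by itself. Terminality can then be checked in polynomial time.

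Now suppose the capped inputs of a stage form a $\Sigma^p_j$ set, with $j\ge1$. Guessing an assembly tree and checking its leaves shows that capped producibility and overflow are in $\Sigma^p_j$. A capped terminal is described by a $\Sigma^p_j$ condition and a $\Pi^p_j$ condition, so the capped terminals form a $\Sigma^p_{j+1}$ set.

By induction, the capped terminals of stage $k$ form a $\Sigma^p_{k-s+2}$ set, or a $\Sigma^p_{k-s+1}$ set if $\tau=1$. Guessing an overflow or a wrong terminal adds no level. Substituting the two values of $s$ proves the theorem. ∎

The proof also works if $\tau$ is part of the input, with the bounds for general $\tau$, or if single tiles may be added in later stages.

**Theorem 4.4.** Fix the temperature $\tau$ and the number of stages $k$.

1. USV is $\Pi^p_k$-complete if $\tau=1$, and $\Pi^p_{k+1}$-complete if $\tau\ge2$.
2. UAV is $\Pi^p_{k-1}$-complete if $\tau=1$ and $k\ge2$, and $\Pi^p_k$-complete if $\tau\ge2$ and $k\ge3$.
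3. For $\tau\ge2$ and $k=2$, UAV is coNP-hard and in $\Pi^p_2$.

If $k$ is part of the input, both problems are PSPACE-complete at every fixed $\tau\ge1$.

*Proof.* Membership is Theorem 4.3. Hardness follows from Theorems 3.7 and 3.10–3.12, except in two cases. One-stage USV at $\tau=2$ is $\Pi^p_2$-hard by [11]. One-stage UAV at $\tau=2$ is coNP-hard by [4], and an idle second stage preserves this. Both results extend to every $\tau\ge2$ by replacing strength 1 with $\lceil\tau/2\rceil$ and larger strengths with $\tau$.

Our reductions take time polynomial in $m$, so they give PSPACE-hardness for unbounded $k$. The capped sets are defined by a recursion of depth $k$ over objects of polynomial size, which can be evaluated in polynomial space. ∎

## 5 Conclusion

We have determined the level of the polynomial hierarchy at which staged verification is complete, for every fixed temperature and number of stages, with one exception. Additional stages, cooperative binding, and verification of a shape rather than an assembly each contribute one level. In particular, the tractability of UAV at temperature 1 is lost with the second stage.

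**Future Work.**

- Is two-stage UAV at $\tau\ge2$ in coNP, $\Pi^p_2$-complete, or neither? Our probes take two stages to build, so Theorem 3.10 needs three. UAV with prebuilt assemblies is $\Pi^p_2$-complete [5], but that model permits any stable inputs. The inputs of a second stage must be producible from single tiles.
- Our reductions use polynomially many bins. Does the same classification hold with a constant number of bins per stage?
- Our systems fill enclosed holes, as the standard model permits. What changes if assemblies must reach their attachment positions by a motion within the plane?
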